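# Throughput-Optimal Random Access with Order-Optimal Delay: A Characterization of the Feasible Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the wireless topologies on which a distributed scheduling policy can support every load below capacity with a delay that stays bounded as the network grows. We consider one-hop traffic, bounded node degrees and $K$-hop interference. For every $K\ge2$, such a policy exists if and only if the family of topologies is *amenable*, i.e., every subgraph breaks into bounded pieces after a small fraction of its nodes is removed. The impossibility result allows arbitrary messages and computation, a common clock, common randomness and full knowledge of the topology. The matching policy, Reservation CSMA (R-CSMA), exchanges no messages. At load $1-\epsilon$ and for arbitrary link rates, its mean queue size is $O(1/\epsilon)$ after a transient that is independent of the network size. This order is optimal. We also characterize the bounded-degree interference graphs on which classical CSMA approaches a maximum weight schedule in bounded time, and show that it does so whenever any local algorithm with private randomness does.

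## I. Introduction

Lotfinezhad and Marbach [1] ask for a scheduling policy that combines

- a) support for every load below capacity,
- b) *order-optimal* delay, i.e., delay bounded independently of the network size, and
- c) a simple distributed implementation.

Under standard complexity assumptions, no efficient policy has high throughput and low delay on all networks [2]. The question is therefore on which networks the three properties are compatible.

The Unlocking CSMA (U-CSMA) policy of [1] restarts classical CSMA periodically. On the torus with uniform traffic, and under two unproved assumptions on the shape of clusters of active links, its delay at load $1-\epsilon$ is $O(\epsilon^{-3})$. Other policies obtain bounded delay on geometric networks by explicitly partitioning the network [3]–[5]. These results give sufficient conditions. They leave open where the boundary lies, and whether carrier sensing is as powerful as message passing.

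In this paper, we answer both questions for the $K$-hop interference models on bounded-degree topologies.

1. On every amenable family, R-CSMA has mean queue size $O(1/\epsilon)$ after a bounded transient. This covers geometric networks in any dimension, planar networks and networks that exclude a fixed minor.
2. On every other family, for $K\ge2$, there is a fixed load below capacity at which no distributed policy has order-optimal delay.
3. For arbitrary bounded-degree interference graphs, classical CSMA approaches a maximum weight schedule in bounded time exactly when the *induced bipartite* subgraphs are amenable. Convergence of this kind is postulated for random geometric networks in [1, Sec. IX].

Section II reviews related work, and Section III gives the model. Section IV states the main theorem. Section V defines R-CSMA, and Section VI states the three propositions behind the theorem. The proofs are in the appendices.

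## II. Related Work

*Matching Policies:* The maximum weight policy is throughput-optimal [6] and has delay $O(1/\epsilon)$ under conditions that hold in geometric networks [7]. For $K\ge2$, it solves an NP-hard problem in each slot [8]. Graph partitioning reduces this cost on geometric and related networks [3], [4]. For $K=1$, constant overhead suffices to approach capacity [9]. The hardness result of [2] concerns specially constructed networks. Our lower bound concerns distributed policies, is unconditional, and applies to every family on which our upper bound fails.

*Random Access Policies:* Adaptive CSMA is throughput-optimal [10], [11], and fast mixing gives delay bounds on part of the capacity region [12]. Shah and Shin [5] obtain bounded delay on graphs of polynomial growth by selecting and freezing a set of separating links. Interleaving several stored schedules reduces steady-state delay [13]–[15], and the replay step of R-CSMA follows this idea. Our bounds also cover the transient, and our policy computes no partition.

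*Local Dynamics and Amenability:* Entropy dissipation as a substitute for mixing goes back to Holley [16] and was developed for algorithms by Liu et al. [17]. We combine it with the exchange argument of Chan and Har-Peled [18]. The closest result to this step is due to Skachkov and Dorn [19]. They also compare paths along improving exchanges, and show that the Metropolis process on an $n$-vertex minor-free graph visits a nearly maximum independent set within $O_\epsilon(n^2)$ steps.

Amenability in our sense is called local hyperfiniteness in [20], where it is shown to be equivalent to Property A. Local approximation schemes under related conditions appear in [21]. Our converse arguments draw on the kernel description of Property A [22], on the extraction of tree-like subgraphs from non-amenable graphs [23], [24], and on indistinguishability in graphs of large girth [25].

## III. Network and Classical CSMA Policy Model

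### A. Network Model

A *topology* is a finite graph $H$ of nodes with degrees at most $D$. A *network* on $H$ is a nonempty set $\mathcal L$ of edges of $H$ that carry traffic. These edges are the *links*, and $L=|\mathcal L|$.

Under $K$-hop interference, two links interfere if they have endpoints at distance at most $K-1$ in $H$. The case $K=1$ is primary interference, and $K=2$ is the usual model of 802.11. The resulting *interference graph* $G$ on $\mathcal L$ has degrees bounded by some $\Delta=\Delta(D,K)\ge1$.

A *valid schedule* is an independent set of $G$. The capacity region $\Gamma$ is the convex hull of the valid schedules. For weights $w$, we write $w(U)=\sum_{l\in U}w_l$, and $W^*_w(U)$ is the largest weight of a valid schedule contained in $U$.

Time is slotted and queues start empty. They evolve as
$$Q_l(t+1)=(Q_l(t)-S_l(t))^++A_l(t),$$
where $S(t)$ is a valid schedule and the $A_l(t)$ are independent Bernoulli variables with means $\lambda_l$. The load is at most $1-\epsilon$ if $\boldsymbol\lambda\in(1-\epsilon)\Gamma$. Let
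$$\bar Q_l(t)=\frac1t\sum_{s<t}\mathbb E\,Q_l(s),\qquad \bar Q(t)=\frac1L\sum_l\bar Q_l(t).$$

A policy has *order-optimal delay* on a family $\mathcal H$ at load $1-\epsilon$ if $\bar Q(t)$ is bounded uniformly over $t$, over networks on members of $\mathcal H$, and over $\boldsymbol\lambda\in(1-\epsilon)\Gamma$. Little's law converts queue size to delay on dividing by the mean arrival rate per link. Uniformity in $t$ matters, since with an unlimited start-up period a policy could first learn the entire network.

### B. Distributed Policies

The *global data* are $H$ with its node identifiers, $\epsilon$, the time, and a common random string. The *local data* of a node are its incident links in $\mathcal L$, their rates and arrival processes, and a private random string.

A policy is *distributed* if, for every $t$ and $\xi>0$, there is a radius $r$, independent of the network and the rates, with the following property. Each $S_l(s)$ with $s\le t$ agrees, with probability at least $1-\xi$, with a fixed function of the global data and the local data within distance $r$ of $l$.

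This includes every message-passing protocol with a bounded number of rounds per slot. Colliding links count as unserved, so $S(t)$ is valid for every input.

### C. Classical CSMA Policy

As in [1], classical CSMA runs in continuous time. An inactive link $l$ with no active neighbour becomes active at its *attempt rate* $z_l$. An active link becomes inactive at rate one. We write $I(t)$ for the set of active links.

### D. Amenable Families

**Definition 1.** A family of graphs is *amenable* if for every $\delta>0$ there is a $k$ with the following property. Every induced subgraph $F$ of a member has a set of at most $\delta|F|$ vertices whose removal leaves components with at most $k$ vertices. The family is *bipartite-amenable* if this is required only for bipartite $F$.

Bounded-degree geometric graphs in a fixed dimension are amenable, as one sees by cutting along a randomly shifted grid. Bounded-degree graphs that exclude a fixed minor are amenable by the separator theorem [26]. Expander families are not amenable.

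## IV. Overview of Main Results

**Theorem 1.** *Let $\mathcal H$ be a family of topologies with degrees at most $D$, and let $K\ge2$. The following are equivalent.*

- *a) $\mathcal H$ is amenable.*
- *b) For every $\epsilon\in(0,1)$, some distributed policy has order-optimal delay on $\mathcal H$ at load $1-\epsilon$.*
- *c) For every $\epsilon\in(0,1)$, there are parameters for R-CSMA and a constant $C$ such that, for all networks on members of $\mathcal H$, all $\boldsymbol\lambda\in(1-\epsilon)\Gamma$ and all $t\ge1$,*
$$\bar Q(t)\le\frac{8(\Delta+1)}{\epsilon}+\frac Ct. \tag{1}$$

*For $K=1$, statements b) and c) hold for every $\mathcal H$.*

The order $1/\epsilon$ cannot be improved. Two interfering links with rates $(1-\epsilon)/2$ already have a total backlog at least that of a single-server queue in heavy traffic.

*Intuition for the upper bound:* CSMA can dissipate only a bounded amount of relative entropy per link. It therefore soon reaches states that admit few small improvements, even though it may mix very slowly. The current schedule and an optimal one differ on a bipartite graph. If this graph can be cut into small pieces, a schedule with few small improvements is nearly optimal.

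This argument needs bounded attempt rates, whereas queues are unbounded. R-CSMA therefore treats the scales of queue size one at a time, and unlocks links with longer queues less often.

*Intuition for the lower bound:* In any non-amenable family, we find links whose interference graph is a subdivision of a graph with many cycles, all of them long. The choice of links controls the parity of each subdivided edge. When the parities make the graph bipartite, every link can be served half of the time. A distributed policy cannot tell such parities from random ones in bounded time, and random parities force a fixed fraction of the capacity to be wasted.

## V. Distributed Implementation

R-CSMA has parameters $R,h,\beta,T,P,N$, which depend only on $\epsilon$ and the family. Put
$$\gamma=\frac{\epsilon}{8(\Delta+1)},\qquad h_i=hR^i .$$
Slots are grouped into *frames* $k=1,2,\dots$ of $P$ slots. The first $T$ slots of each frame form a *contention period*, and the others carry data. Frames are grouped into *blocks* of $N$ frames.

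*Virtual queues:* Link $l$ determines a bit $\sigma_l(k)$ for each frame. It keeps a counter with $q_l(1)=0$ and
$$q_l(k+1)=(q_l(k)-\sigma_l(k))^++a_l(k),$$
where $a_l(k)$ equals $4\gamma$ plus $1/P$ times the number of arrivals to $l$ in frame $k$. The counter changes by at most $2$ per frame.

*Reservations:* For $i,m\ge1$, the frames $m2^i,\dots,(m+1)2^i-1$ form an *interval of level $i$*. This interval is decided in the contention period of frame $(2m-1)2^{i-1}$. Thus every frame decides exactly one future interval, and an interval is decided after all longer intervals that contain it.

In the contention period for an interval of level $i$, the links act as follows.

1. A link already *committed* for a longer interval containing this one keeps its committed state. It occupies the channel throughout the period if that state is active, and is silent otherwise.
2. Every other link with $q_l\ge h_{i-1}$ runs classical CSMA from the inactive state, with
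$$z_l=\exp\!\big(\beta\,(q_l/2h_{i+1})^2\big).$$
The remaining links are silent.
3. At the end of the period, each contending link with $q_l\ge h_i$ commits to its current state for the interval.

We set $\sigma_l(k)=1$ if $l$ is committed as active for an interval containing $k$, and $\sigma_l(k)=0$ otherwise. Carrier sensing makes $\sigma(k)$ a valid schedule. Appendix B shows that all attempt rates lie in $[1,e^\beta]$.

*Replay:* No data are sent in the first block. In each later data slot, the common random string selects a uniformly random frame $k$ of the previous block, and link $l$ transmits if $\sigma_l(k)=1$.

A link thus uses only its own arrivals, carrier sensing, a slot counter and a random string that can be fixed before deployment. Lemma 2 shows that R-CSMA is distributed in the sense of Section III-B.

## VI. Performance Analysis

Propositions 1 and 2 hold for any family $\mathcal G$ of interference graphs with degrees at most $\Delta$, whether or not it comes from a $K$-hop model.

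### A. Convergence to Maximum Weight Schedules Under Classical CSMA Policy

For $G\in\mathcal G$, a set $U$ of links and weights $w\in[0,1]^U$, call a random valid schedule $I\subseteq U$ *$\eta$-optimal* if
$$\mathbb E\,w(I)\ge W^*_w(U)-\eta|U|.$$

**Proposition 1.** *The following are equivalent.*

- *a) $\mathcal G$ is bipartite-amenable.*
- *b) For every $\eta>0$, there are $\beta$ and $T$ such that the following holds for all $G,U,w$. If the links of $U$ run classical CSMA with $z_l=e^{\beta w_l}$ from any initial state, then $I(t)$ is $\eta$-optimal for every $t\ge T$.*
- *c) For every $\eta>0$, there are a radius $r$ and a rule that produces an $\eta$-optimal schedule for all $G,U,w$. The decision of each link depends only on $G$, on $U$, and on the weights and independent private random strings of the links within distance $r$.*

*Proof:* See Appendix A.

### B. Delay-Throughput Trade-off under R-CSMA Policy

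A family has *subexponential growth* if its balls of radius $r$ have $e^{o(r)}$ vertices, uniformly over the family. Bounded-degree geometric graphs and the torus have this property.

**Proposition 2.** *If $\mathcal G$ is bipartite-amenable, then for every $\epsilon\in(0,1)$ there are parameters and a constant $C$ for which R-CSMA satisfies (1) for all $G\in\mathcal G$, $\boldsymbol\lambda\in(1-\epsilon)\Gamma$ and $t\ge1$. If $\mathcal G$ also has subexponential growth, they can be chosen so that every individual $\bar Q_l(t)$ satisfies the same bound.*

*Proof:* See Appendix B.

### C. Limits of Distributed Policies

**Proposition 3.** *Let $K\ge2$, and suppose $\mathcal H$ is not amenable. There is an $\epsilon>0$ such that, for every distributed policy and every $t$, some network on a member of $\mathcal H$ has load at most $1-\epsilon$ and*
$$\bar Q(t)\ge\epsilon(t-1)/12 .$$
*This network has a bipartite interference graph of degree at most three, and all its arrival rates equal $(1-\epsilon)/2$.*

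*Proof:* See Appendix C.

*Proof of Theorem 1:* Lemma 3 and Proposition 2 show that a) implies c), and that c) always holds for $K=1$. By Lemma 2, c) implies b). By Proposition 3, b) implies a). ∎

### D. Discussion

The networks in Proposition 3 are trivial to schedule centrally, by alternating between the two sides of the bipartition. The obstruction is locality alone.

The constant $C$ in (1) is independent of the network size, but our estimates for it grow very quickly as $\epsilon\to0$. Degrees must be uniformly bounded, so Poisson geometric networks are covered only after links of high degree are excluded. We do not prove the $1/\sqrt t$ convergence rate proposed in [1], and our delay bound does not use it.

## VII. Conclusion

For bounded-degree topologies under $K$-hop interference with $K\ge2$, full throughput, order-optimal delay and distributed operation are compatible exactly on amenable families. On these families, a policy based on carrier sensing attains the optimal order $1/\epsilon$. Passing messages does not enlarge the class of feasible topologies.

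## Appendix A: Proof of Proposition 1

Throughout this appendix, $n=|U|$.

### A. Statement a) Implies Statement b)

Take $k$ from Definition 1 with $\delta=\eta/(4(\Delta+1))$. Each link lies in at most $c_k$ connected sets of at most $k$ links, where $c_k$ depends only on $k$ and $\Delta$. Call such a set $Z\subseteq U$ *improving* for $I$ if $I\triangle Z$ is valid and $w(I\triangle Z)\ge w(I)+\eta/4$. Let $Y(I)$ be the number of improving sets.

*Exchanges.* Let $J$ be an optimal schedule. The graph induced by $I\triangle J$ is bipartite. Choose a set $X$ of at most $\delta n$ of its vertices whose removal leaves components of size at most $k$. Enlarge $X$ to $X'$ by adding its neighbours in $J\setminus I$, so that $|X'|\le\eta n/4$.

Let $Z$ be a component of $(I\triangle J)\setminus X'$. All neighbours in $I$ of a link of $Z\cap J$ belong to $Z$, so $I\triangle Z$ is valid. The gains of these exchanges sum to at least $w(J)-w(I)-|X'|$. Each gain is at most $k$, and is below $\eta/4$ unless $Z$ is improving. Hence
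$$w(J)-w(I)\le\eta n/2+kY(I). \tag{2}$$

*Dissipation.* CSMA is reversible with respect to $\pi(I)\propto e^{\beta w(I)}$. Let $\nu=\nu_t$ be the law of $I(t)$. For a valid $I$ and $l\in I$, put
$$e(I,l)=\sqrt{\nu(I)}-\sqrt{z_l\,\nu(I\setminus l)},\qquad \mathcal E_l=\sum_{I\ni l}e(I,l)^2 .$$
For $t>0$, the relative entropy satisfies
$$-\frac d{dt}\mathrm{KL}(\nu_t\|\pi)=\sum_I\sum_{l\in I}\big(\nu(I)-z_l\nu(I\setminus l)\big)\ln\frac{\nu(I)}{z_l\nu(I\setminus l)}\ \ge\ 4\sum_l\mathcal E_l,$$
because $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. Also $0\le \mathrm{KL}\le\ln(1/\min\pi)\le n(\beta+1)$. Thus at some time $t_0\in(0,T]$,
$$\sum_l\mathcal E_l\le n(\beta+1)/(4T). \tag{3}$$

*Improving sets are rare.* Let $Z$ be improving for $I$. Pass from $I$ to $I\triangle Z$ by removing the links of $Z\cap I$ one at a time and then adding those of $Z\setminus I$. Each of the at most $k$ steps joins valid schedules $I'$ and $I'\setminus l$, where $l\in Z$ and $I'$ agrees with $I$ outside $Z$.

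The function $\sqrt\nu\,e^{-\beta w/2}$ changes in such a step by $e^{-\beta w(I')/2}|e(I',l)|$. We sum these changes, use $w(I)-w(I')\le k$, and square, obtaining
$$\nu(I)\le2e^{-\beta\eta/4}\,\nu(I\triangle Z)+2ke^{\beta k}\sum_{\text{steps}}e(I',l)^2 .$$
For fixed $Z$, the map $I\mapsto I\triangle Z$ is injective, and each pair $(I',l)$ occurs for at most $2^k$ schedules $I$. Summing over $I$ and $Z$ and using (3) gives
$$\frac{\mathbb E\,Y(I(t_0))}{n}\le2c_ke^{-\beta\eta/4}+\frac{kc_k(2e^\beta)^k(\beta+1)}{2T}. \tag{4}$$

*Later times.* The relative entropy equals a constant minus $\beta\,\mathbb E\,w(I(t))$ minus the Shannon entropy of $\nu_t$. It is nonincreasing, and the Shannon entropy lies in $[0,n\ln2]$. Therefore
$$\mathbb E\,w(I(t))\ge\mathbb E\,w(I(t_0))-n/\beta\qquad(t\ge t_0).$$
Together with (2) and (4), this proves b) when first $\beta$ and then $T$ are taken large.

### B. Statement b) Implies Statement c)

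Start CSMA from the empty schedule, and let the private random strings supply the clocks of Lemma 2. A link joins the output if no chain of length $r$ leads to it by time $T$ and it belongs to $I(T)$. This is decided within distance $r$. The output is a subset of $I(T)$, so it is valid. By Lemma 2, it is $2\eta$-optimal for large $r$.

### C. Statement c) Implies Statement a)

Let $F=G[U]$ be bipartite and nonempty. We show that $F$ has a nonempty set of at most $(\Delta+1)^r$ vertices with at most $7\Delta\sqrt\eta$ boundary edges per vertex. Since $\eta$ can be arbitrarily small, Lemma 1 b) then proves a). We may assume that $F$ has no isolated vertex.

*Balancing the output.* For $\theta\in[0,1]^U$, run the rule with weights $w_l=(1-\eta)\theta_l+\eta\xi_l$, where the $\xi_l$ are independent and uniform on $[0,1]$. Let $x_l(\theta)$ be the probability that $l$ is selected. It is continuous in $\theta$, because the law of $w$ is continuous in total variation. Since $|w_l-\theta_l|\le\eta$ and $F$ is bipartite,
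$$\sum_l\theta_lx_l(\theta)\ge W^*_\theta(U)-3\eta n\ge\tfrac12\sum_l\theta_l-3\eta n .$$

By Brouwer's theorem, some $\theta$ equals the projection of $\theta+\frac12\mathbf 1-x(\theta)$ onto $[0,1]^U$. At this point, $x_l<\frac12$ forces $\theta_l=1$, and $x_l>\frac12$ forces $\theta_l=0$. The deficits $d_l=(\frac12-x_l)^+$ therefore equal $\theta_l(\frac12-x_l)$, and
$$\sum_ld_l\le3\eta n.$$

Let $s_l$ be the indicator that $l$ is selected on one side of $F$, and the indicator that $l$ is not selected on the other side. For each edge $ll'$ of $F$,
$$\mathbb E(s_l-s_{l'})^2=1-x_l-x_{l'}\le d_l+d_{l'},\qquad |x_l-\tfrac12|\le d_l+d_{l'} .$$
Since $\operatorname{Var}s_l=\frac14-(x_l-\frac12)^2$, for small $\eta$ we obtain
$$\sum_{ll'}\mathbb E(s_l-s_{l'})^2\le3\Delta\eta n,\qquad\sum_l\operatorname{Var}s_l\ge n/8. \tag{5}$$

*Localization.* Reveal the independent data of the links of $G$ one link at a time. Let $f_y(l)$ be the $L^2$ norm of the martingale increment of $s_l$ when link $y$ is revealed. Then $f_y$ vanishes beyond distance $r$ from $y$. Orthogonality of the increments and the triangle inequality give
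$$\sum_yf_y(l)^2=\operatorname{Var}s_l,\qquad\sum_y\big(f_y(l)-f_y(l')\big)^2\le\mathbb E(s_l-s_{l'})^2 .$$
By (5), some $f_y\ne0$ satisfies
$$\sum_{ll'}(f_y(l)-f_y(l'))^2\le24\Delta\eta\sum_lf_y(l)^2.$$
Lemma 1 a) now gives the required set. ∎

## Appendix B: Proof of Proposition 2

Choose $R\ge8$ with $4\Delta/\ln(R/4)\le\gamma/2$. Then choose $h\ge16$ and $\eta>0$ so that, with $\zeta=8/h$,
$$12(4\eta R^4+3\zeta)\le\gamma/2 .$$
Take $\beta,T,\kappa$ from Lemma 4 for this $\eta$, and an integer $P\ge2T^2/\gamma$. We choose $N$ in the final step.

Fix a positive function $\phi$ on $\mathcal L$ with $\phi_l\le e^\kappa\phi_{l'}$ for all interfering $l,l'$. For the network average, $\phi\equiv1$ suffices.

### A. Weight of the Reserved Schedule

Fix a frame $k$, and put $u_l=\phi_lq_l(k)^2$ and $W^*=W^*_u$. We show that
$$\mathbb E\,u(\sigma(k))\ge\mathbb E\,W^*(\mathcal L)-\gamma\,\mathbb E\,u(\mathcal L)-4h_1^2\phi(\mathcal L). \tag{6}$$
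This is trivial for $k=1$. Otherwise, $k$ lies in one interval of each level $i=1,\dots,i^*$, where $i^*=\lfloor\log_2k\rfloor$. Let $k_i$ be the frame that decides this interval. Since $0<k-k_i<2^{i+1}$,
$$|q_l(k)-q_l(k_i)|\le2^{i+2}\le\zeta h_{i-1}\le h_{i-1}/2. \tag{7}$$

A link that is uncommitted when level $i<i^*$ is decided had $q_l(k_{i+1})<h_{i+1}$. Hence
$$q_l(k_i)\le h_{i+1}+2^{i+3}\le2h_{i+1}.$$
This bound also holds for $i=i^*$, since then $k_i=2^{i-1}$. So all attempt rates lie in $[1,e^\beta]$.

For $0\le i\le i^*$, let $U_i$ consist of the links that are not committed at a level above $i$ and have no neighbour committed as active at such a level. For $i\ge1$, put
$$C_i=\{l\in U_i:q_l(k_i)\ge h_{i-1}\},\qquad F_i=\{l\in U_i:q_l(k_i)\ge h_i\}.$$
Contenders outside $U_i$ are blocked throughout the period. The contention is therefore classical CSMA on $C_i$. Let $I_i\subseteq C_i$ be its outcome, and let $e_i=W^*(C_i)-u(I_i)$.

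The schedule $\sigma(k)$ is the disjoint union of the sets $I_i\cap F_i$. We have $U_{i^*}=\mathcal L$, and $U_{i-1}$ is obtained from $U_i$ by removing $F_i$ and the neighbours of $I_i\cap F_i$. Links in $U_0$ have $q_l(k)\le2h_1$, so $W^*(U_0)\le4h_1^2\phi(\mathcal L)$.

*Cost of committing.* For $y>0$, let $X=\{l:q_l(k)\ge y\}$, and let $Y(y)$ be the set of links outside $X$ with a neighbour in $X$. If $2h_{i-1}\le y\le h_i/2$, then (7) gives $F_i\subseteq X\cap U_i\subseteq C_i$.

Let $J$ attain $W^*(U_i)$, and define the valid schedules
$$J'=(J\cap X)\cup\big(I_i\setminus(X\cup Y(y))\big),\qquad J''=(I_i\cap X)\cup\big(J\setminus(X\cup Y(y))\big).$$
They satisfy $J'\subseteq C_i$, $J''\cap F_i=I_i\cap F_i$ and $J''\setminus F_i\subseteq U_{i-1}$. Their total weight is at least $u(J)+u(I_i)-2u(Y(y))$. Hence
$$W^*(U_i)\le u(I_i\cap F_i)+W^*(U_{i-1})+e_i+2u(Y(y)). \tag{8}$$

Average (8) over $y\in[2h_{i-1},h_i/2]$ with density proportional to $1/y$. These ranges are disjoint for different $i$, and each has logarithmic length $\ln(R/4)$. Evaluating all counters in frame $k$ and omitting links with $q_l=0$, we have
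$$\int_0^\infty u(Y(y))\frac{dy}y\le\sum_l\sum_{l'\sim l}\phi_lq_l^2\ln^+\frac{q_{l'}}{q_l}\le\sum_l\sum_{l'\sim l}\phi_lq_{l'}^2\le2\Delta\,u(\mathcal L).$$
Summing the averaged inequalities over $i$ gives
$$W^*(\mathcal L)\le u(\sigma(k))+\sum_ie_i+\tfrac\gamma2u(\mathcal L)+4h_1^2\phi(\mathcal L). \tag{9}$$

*Cost of contention.* Let $u^i_l=\phi_lq_l(k_i)^2$. On $C_i$, (7) gives $|u_l-u^i_l|\le3\zeta u^i_l$ and $u^i_l\le4u_l$. Condition on the history before frame $k_i$. By Lemma 4, the expected value of $W^*_{u^i}(C_i)-u^i(I_i)$ is at most
$$4\eta h_{i+1}^2\phi(C_i)\le4\eta R^4u^i(C_i).$$
Replacing $u^i$ by $u$ adds at most $3\zeta u^i(C_i)$ to this gap. Therefore
$$\mathbb E\,e_i\le4(4\eta R^4+3\zeta)\,\mathbb E\,u(C_i).$$
A link in $C_i$ has $h_{i-1}/2\le q_l(k)\le3h_{i+1}$. As $R\ge8$, each link lies in at most three of the sets $C_i$. So $\sum_i\mathbb E\,e_i\le\frac\gamma2\mathbb E\,u(\mathcal L)$, and (9) yields (6).

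### B. Drift of the Virtual Queues

A proper colouring of $G$ with $\Delta+1$ colours shows that $\mathbf 1/(\Delta+1)\in\Gamma$. By convexity, $\boldsymbol\lambda+8\gamma\mathbf 1\in\Gamma$, and so
$$W^*(\mathcal L)\ge\sum_lu_l(\lambda_l+8\gamma).$$
The variable $a_l(k)$ has mean $\lambda_l+4\gamma$ and is independent of $q(k)$. Thus (6) gives
$$\mathbb E\sum_lu_l\big(a_l(k)-\sigma_l(k)\big)\le-3\gamma\,\mathbb E\,u(\mathcal L)+4h_1^2\phi(\mathcal L).$$

An update $q'=(q-\sigma)^++a$ satisfies $|q'-q|\le2$ and $q'-q\le a-\sigma+\mathbf 1_{q<1}$. Hence
$$q'^3-q^3\le3q^2(a-\sigma)+12q+11 .$$
We use $12q\le3\gamma q^2+12/\gamma$, multiply by $\phi_l$, and sum over links and frames. This gives, for all $n$,
$$\sum_{k\le n}\sum_l\phi_l\,\mathbb E\,q_l(k)^2\le C_0\,n\,\phi(\mathcal L), \tag{10}$$
where $C_0=(12h_1^2+11+12/\gamma)/(6\gamma)$.

### C. Final Step

Fix a link and drop its index. Let $M=NP$. For a block $b\ge1$, let $m_b$ be the average of $\sigma(k)$ over its frames, and put $m_0=0$.

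Draw a replay index in every slot, including contention slots. Let $\tilde S(t)$ be the replayed bit, with $\tilde S=0$ in the first block. In block $b$, its conditional mean given the past is $\mu(t)=m_{b-1}$. Write
$$A-S=\big[A-\lambda-\tilde S+\mu-\gamma\big]+\big[\tilde S-S-\gamma\big]+\big[\lambda+2\gamma-\mu\big].$$
For $j=1,2,3$, let $V_j(0)=0$ and $V_j(t+1)=(V_j(t)+\text{the }j\text{th bracket})^+$. Induction on $t$ gives
$$Q\le1+V_1+V_2+V_3. \tag{11}$$

*First term.* The first bracket has conditional mean $-\gamma$ and conditional second moment at most $1$. Hence
$$\mathbb E\,V_1(t+1)^2\le\mathbb E\,V_1(t)^2-2\gamma\,\mathbb E\,V_1(t)+1.$$
Every time average of $\mathbb E\,V_1$ from time zero is therefore at most $1/(2\gamma)$.

*Second term.* The process $V_2$ rises to at most $T$ during a contention period and then falls by $\gamma$ per slot. It is positive for at most $2T/\gamma$ slots of a frame. By the choice of $P$, its average over each frame is at most $1$.

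*Third term.* The process $V_3$ is monotone within each block, so it is bounded there by the sum of its two endpoint values. These values are
$$V_3((b+1)M)=M\max_{0\le j\le b+1}\sum_{c=b-j+1}^b(\lambda+2\gamma-m_c).$$
Let $q^b=q(bN+1)$, and let $\bar A_c$ be the average of $A$ over block $c$. For $j\le b$, the virtual queue recursion gives
$$\frac{q^b}N\ge\sum_{c=b-j+1}^b(\bar A_c+4\gamma-m_c).$$
It follows that
$$\frac{V_3((b+1)M)}M\le Z_b+\Big(\frac{q^b}N-\gamma\Big)^++(3-\gamma b)^+, \tag{12}$$
where
$$Z_b=\max_{0\le j\le b}\sum_{c=b-j+1}^b(\lambda-\bar A_c-\gamma).$$
The last term of (12) accounts for $j=b+1$, and it has a finite sum over $b$.

Kingman's inequality [27] bounds the expected maximum of a random walk with step mean $-\gamma$ by its step variance divided by $2\gamma$. Thus $M\,\mathbb E\,Z_b\le1/(8\gamma)$.

If $q^b\ge\gamma N$, then $q(bN+1-j)\ge q^b/2$ for $0\le j\le\gamma N/4$. Since $(x-\gamma)^+\le x^2/(4\gamma)$, we have in all cases
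$$M\Big(\frac{q^b}N-\gamma\Big)^+\le\frac{4P}{\gamma^2N^2}\sum_{k=(b-1)N+2}^{bN+1}q(k)^2\qquad(b\ge1). \tag{13}$$

Take $N\ge4PC_0/\gamma^2$. By (10) with $\phi\equiv1$, the expectation of (13), summed over $b<n$ and averaged over links, is at most $n$. Combining the three terms in (11) yields
$$\frac1L\sum_l\sum_{s<nM}\mathbb E\,Q_l(s)\le nM\Big(4+\frac3{4\gamma}\Big)+C_1\le\frac{nM}\gamma+C_1 .$$
Here we used $\gamma\le1/16$, and $C_1$ depends only on $M$ and $\gamma$. Taking $n=\lceil t/M\rceil$ proves (1).

Now suppose that $\mathcal G$ has subexponential growth. Fix a link $l_0$, and take $\phi_l=e^{-\kappa\,\mathrm{dist}_G(l,l_0)}$ on its component, which evolves on its own. The sum of $\phi$ is at most a constant $\Phi$ depending only on $\kappa$ and $\mathcal G$. So (10) gives
$$\sum_{k\le n}\mathbb E\,q_{l_0}(k)^2\le C_0\Phi n.$$
All our estimates other than the averaging of (13) were for a single link. Taking $N\ge4PC_0\Phi/\gamma^2$ therefore proves the bound for $l_0$. ∎

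## Appendix C: Proof of Proposition 3

Distances in this appendix are measured in $H$. We first establish the following claim.

**Claim.** *There is a constant $\Lambda$ such that, for every $g\ge13$, there are $H\in\mathcal H$ and a graph $B=(V,E)$ with degrees at most three, girth greater than $g$, and $|E|\ge1.2|V|>0$, with the following properties.*

- *a) Each $x\in V$ is a node of $H$ and has an associated link $c_x$.*
- *b) Each $e=xy\in E$ has two associated sequences of links from $c_x$ to $c_y$, called routes. One has even length and the other odd length. Both have length at most $\Lambda$ and lie within distance $\Lambda$ of $x$ and of $y$.*
- *c) For any choice of one route per edge, the interference graph on these routes and the links $c_x$ is exactly the corresponding subdivision of $B$.*

### A. A Well-Separated Graph of Large Girth

By Lemma 1 b), there is a $\delta>0$ such that the following holds for every $k$. Some $H\in\mathcal H$ has a nonempty induced subgraph $F$ in which every nonempty set $Z$ of at most $k$ nodes has more than $\delta|Z|$ boundary edges.

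Let $\Pi$ be the transition matrix of the walk on $F$ that moves to each neighbour with probability $1/(2D)$ and otherwise stays in place. It is symmetric and positive semidefinite. By Lemma 1 a), its restriction to any set of at most $k$ nodes has norm at most $\rho=1-\delta^2/(4D^2)$. Given $g$ and a length $\ell$, we take $k=(D+1)^{g\ell}$. Restricting $\Pi$ to a ball then shows that
$$\Pi^j(x,y)\le\rho^j\qquad(j\le g\ell). \tag{14}$$

Let $b$ be the constant of Lemma 5, and let $d=10^5$. We choose a large integer $a$ and then a large integer $\ell$, both independent of $g$.

Make each node of $F$ a *terminal* independently with probability $p=\ell^{-3}$. Join each pair of terminals $x,y$ independently with probability $d\,\Pi^\ell(x,y)/p$, which is below one for large $\ell$. A joined pair receives a *strand*, which is an independent $\ell$-step walk conditioned to run from $x$ to $y$.

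A strand is *bad* if any of the following occurs, and *good* otherwise.

1. Its ends are within distance $2a+2b$, or it passes within that distance of a third terminal.
2. It passes within distance $b$ of a strand with which it shares no end.
3. It shares an end $x$ with another strand, and the parts of the two at distance at least $a$ from $x$ come within distance $b$ of each other.
4. One of its ends is an end of more than $1.1d$ strands.
5. It lies on a cycle of at most $g$ strands.

A given trajectory $\omega$ with distinct ends is a strand with probability $pd\,\Pi(\omega)$, where $\Pi(\omega)$ is the product of its transition probabilities. The expected number of good strands is therefore $pd|F|/2$ times the probability that a walk with a uniform starting point, planted as a strand, is good. Closed walks count as bad. We bound the five events for this planted walk. The implied constants may depend on $a,b,d,D$.

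- Event 1 has probability $O(\rho^\ell+p\ell)$.
- The expected number of strands that have other ends and visit a given node is at most $pd(\ell+1)$, since $\Pi$ is doubly stochastic. So event 2 has probability $O(p\ell^2)$.
- Each end of the planted walk is uniform, and the other strands leaving it have intensity at most $d\,\Pi(\omega')$. By symmetry of $\Pi$ and (14), event 3 has probability at most
$$\frac{2d}{|F|}\sum_{a\le i,j\le\ell}\ \sum_{\mathrm{dist}(v,v')\le b}\Pi^{i+j}(v,v')\le\frac{2d(D+1)^b\rho^{2a}}{(1-\rho)^2}.$$
We choose $a$ to make this at most $0.01$.
- The number of other strands at an end is a sum of independent indicators with mean at most $d$. By Chebyshev's inequality, event 4 has probability below $0.01$.
- For $2\le j<g$, the expected number of paths of $j$ other strands between the two ends is at most $(d\rho^\ell)^j/p$. So the probability of event 5 tends to zero as $\ell\to\infty$, uniformly in $g$.

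For large $\ell$, the planted strand is good with probability at least $0.95$. The expected number of terminals is $p|F|$. Hence some outcome has more than $0.45d$ times as many good strands as terminals.

Keep only the good strands, and repeatedly delete terminals that have fewer than three. The preceding inequality persists. By Vizing's theorem, the remaining strands split into at most $1.1d+1$ matchings. Let $B$ consist of the remaining terminals and the three largest matchings. Its girth exceeds $g$, and
$$|E|\ge\frac{1.35d}{1.1d+1}|V|\ge1.2|V| .$$

### B. Links and Parities

At each $x\in V$, choose three remaining strands that include all edges of $B$ at $x$. For a chosen strand $e=xy$, take a subwalk $W_e$ that starts at distance $a$ from $x$, ends at distance $a$ from $y$, and stays at distance at least $a$ from both. Since events 2 and 3 fail, these subwalks are more than $b$ apart.

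Apply Lemma 5 at each $x$. It gives three legs $v_i(0),v_i(1),\dots$ leading to the three subwalks. Let $f_i(s)$ be the link from $v_i(s)$ to $v_i(s+1)$. Put $c_x=f_1(0)$, and call
$$f_1(K),\qquad f_2(K-1),\qquad f_3(K-1)$$
the *ports*. Parts a) and b) of Lemma 5 imply the following.

- Distinct links $f_i(s)$ and $f_i(s')$ interfere exactly when $|s-s'|\le K$.
- Among the links at or beyond the ports, $c_x$ interferes exactly with the three ports.
- Links at or beyond the ports of different legs do not interfere.

Fix $e=xy\in E$, and let $s^*=4K^2+2K$. Consider the links of $W_e$ together with the links of index at least $s^*$ on the two legs leading to $W_e$. They induce a connected interference graph. Take a shortest path in this graph between the two links of index $s^*$. This path is induced.

Extend the path along each of the two legs, first to the link of index $s^*-K$ and then to the port. Use index gaps $K$ and $K-1$, with no two consecutive gaps equal to $K-1$. Finally, append $c_x$ and $c_y$. Two consecutive gaps sum to more than $K$. By this and Lemma 5 c), the extended path is still induced.

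The index difference $m$ between the port and $s^*-K$ is at least $4K^2$. Covering it with $n$ gaps requires $nK-m$ short gaps. For both $n=\lceil m/K\rceil$ and $n=\lceil m/K\rceil+1$,
$$0\le nK-m<2K\le n/2,$$
so the short gaps can be kept apart. This yields routes of both parities.

It remains to exclude interference between different routes. Legs at the same terminal were treated above. Legs at different terminals are more than $b$ apart, because event 1 fails and each leg stays within distance $a+b/2$ of its terminal. Distinct subwalks are also more than $b$ apart. Finally, consider a leg at $x$ and a subwalk $W_e$ to which it does not lead. They are at distance at least $K$, by Lemma 5 c) if $e$ ends at $x$, and by the failure of event 1 otherwise.

All route lengths and diameters are bounded in terms of $a,b,\ell,D$. This proves the Claim.

### C. Final Step

Put $\epsilon=1/(600\Lambda)$. Given a policy and a time $t$, let $r$ be its radius for $t$ and $\xi=\epsilon/4$. Apply the Claim with
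$$g>\max\{13,\ 3(D+1)^{r+2\Lambda}\}.$$

For $\tau\in\{0,1\}^E$, let $\mathcal L_\tau$ consist of the links $c_x$ and, for each $e$, the route of parity $\tau_e$. Give every link the rate $(1-\epsilon)/2$. Let $N(s)$ be the number of interference edges neither of whose links is served in slot $s$. If the route of $e=xy$ contains no such edge, service alternates along it, and
$$S_{c_x}(s)+S_{c_y}(s)\equiv\tau_e\pmod2. \tag{15}$$

*Random parities.* First let $\tau$ be uniform. The binary entropy of $0.01$ is less than $0.081$. By a union bound, the probability that some assignment of bits to $V$ violates at most $0.01|E|$ of the equations (15) is at most
$$2^{|V|-0.919|E|}\le2^{-0.08|E|}\le\tfrac12 .$$
Here $|E|>g$, because $B$ contains a cycle. Hence $\mathbb E\,N(s)\ge|E|/200$.

*Bipartite parities.* Next let $\tau_{xy}=\chi_x+\chi_y \bmod 2$, with $\chi$ uniform on $\{0,1\}^V$. Every resulting interference graph is bipartite, so its load is at most $1-\epsilon$.

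The local data within distance $r$ of either route of a given edge depend on at most $3(D+1)^{r+2\Lambda}<g$ coordinates of $\tau$. These coordinates form a forest in $B$. They are therefore independent and uniform under both laws of $\tau$.

Consequently, if service decisions are replaced by their local approximations, each route makes the same expected contribution to $N(s)$ under both laws. The replacement has error at most $2\xi$ per interference edge under each law. Thus, under the second law,
$$\mathbb E\,N(s)\ge|E|\Big(\frac1{200}-4\xi\Lambda\Big)=2\epsilon\Lambda|E|\qquad(s\le t).$$

*Queue growth.* Two interfering links together receive $1-\epsilon$ packets per slot on average. They serve at most one packet per slot, and none in a slot in which their edge is counted by $N$. There are at most $\Lambda|E|$ interference edges, and each link lies on at most three. Summing over the edges gives
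$$3\,\mathbb E\sum_lQ_l(s)\ge s\big(2\epsilon\Lambda|E|-\epsilon\Lambda|E|\big).$$
Since $L\le2\Lambda|E|$, the expected queue per link at time $s$ is at least $\epsilon s/6$. Averaging over $s<t$ shows that some $\chi$ gives $\bar Q(t)\ge\epsilon(t-1)/12$. ∎

## Appendix D: Lemmas

**Lemma 1.** *Let $F$ have degrees at most $D$, and let $\partial Z$ denote the set of edges leaving $Z$.*

- *a) If $f\ne0$ and $\sum_{xy\in E(F)}(f(x)-f(y))^2\le\eta\sum_xf(x)^2$, then the support of $f$ contains a nonempty $Z$ with $|\partial Z|\le\sqrt{2D\eta}\,|Z|$.*
- *b) Suppose every nonempty induced subgraph of $F$ has a nonempty set $Z$ with $|Z|\le k$ and at most $\delta|Z|$ boundary edges in that subgraph. Then some set of at most $\delta|F|$ vertices separates $F$ into components of size at most $k$.*

*Proof:* Both facts are standard. For a), let $Z_s=\{f^2>s\}$. By the Cauchy–Schwarz inequality,
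$$\int_0^\infty|\partial Z_s|\,ds=\sum_{xy}|f(x)^2-f(y)^2|\le\sqrt{2D\eta}\sum_xf(x)^2=\sqrt{2D\eta}\int_0^\infty|Z_s|\,ds .$$
So some nonempty $Z_s$ works. For b), set such a $Z$ aside, delete its outside neighbours, and repeat on what remains. ∎

For the next lemma, generate CSMA with attempt rates at most $e^\beta$ from independent Poisson clocks of rate $1+e^\beta$ with uniform marks. At each ring, a link updates its state using the mark and the current states of its neighbours. A *chain* of length $r$ leading to $l$ is a path of $r$ distinct links, ending at $l$, whose clocks ring at increasing times.

**Lemma 2.** *The probability that a chain of length $r$ leads to $l$ by time $t$ is at most $(\Delta(1+e^\beta)t)^r/r!$. If there is none, the behaviour of $l$ up to time $t$ under classical CSMA or R-CSMA is determined by the global data and the data of the links within distance $r$ in $G$.*

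*Proof:* The bound dominates the expected number of chains. A link reads its neighbours only when its own clock rings. Tracing these readings backwards and erasing loops shows that influence from beyond distance $r$ requires a chain of length $r$. ∎

**Lemma 3.** *If $\mathcal H$ is amenable, then so is the family of interference graphs of networks on its members. If $K=1$, this family is bipartite-amenable for every $\mathcal H$.*

*Proof:* Let $U$ be a set of links, and let $F$ be induced by the nodes within distance $K$ of $U$. Then $|F|\le2(D+1)^K|U|$. Remove a set $X$ from $F$ as in Definition 1, and discard the at most $D(D+1)^K|X|$ links with an endpoint within distance $K$ of $X$. Any two remaining links that interfere lie in one component of $F-X$, and such a component contains at most $Dk$ links. Taking $\delta$ small proves the first statement.

For $K=1$, three links at one node form a triangle. A bipartite induced subgraph of $G$ therefore consists of paths and cycles, and these form an amenable family. ∎

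**Lemma 4.** *Let $\mathcal G$ be bipartite-amenable and $\eta>0$. There are $\beta$, an integer $T$ and $\kappa\in(0,\ln2]$ with the following property. Suppose $\phi>0$ satisfies $\phi_l\le e^\kappa\phi_{l'}$ for all interfering $l,l'$. Then, for all $U$ and $w\in[0,1]^U$, classical CSMA on $U$ with $z_l=e^{\beta w_l}$, started empty, satisfies*
$$\mathbb E\,(\phi w)(I(T))\ge W^*_{\phi w}(U)-\eta\,\phi(U).$$

*Proof:* Take $\beta$ and an integer $T$ from Proposition 1 b) for $\eta/2$. Let $U_s=\{l\in U:\phi_l>s\}$, and let $b_s$ count the edges between $U_s$ and $U\setminus U_s$.

Run CSMA on $U$ and on $U_s$ with the same clocks. A new disagreement on $U_s$ can arise only at an attempt by a link with a neighbour that disagrees or lies in $U\setminus U_s$. The expected number $m(t)$ of disagreements thus satisfies $m'\le e^\beta(\Delta m+b_s)$. So $m(T)\le cb_s$, where $c=\exp(\Delta e^\beta T)$.

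For every valid $J\subseteq U$, it follows that
$$\mathbb E\,w(I(T)\cap U_s)\ge w(J\cap U_s)-\tfrac\eta2|U_s|-cb_s .$$
Integrate over $s>0$. The integral of $b_s$ is the sum of $|\phi_l-\phi_{l'}|$ over the edges in $U$, which is at most $\kappa\Delta\phi(U)$. It suffices to take $\kappa=\min\{\ln2,\ \eta/(2c\Delta)\}$. ∎

**Lemma 5.** *Let $K\ge2$ and $s^*=4K^2+2K$. There is an integer $b\ge K$, depending only on $K$, with the following property.*

*Let $x$ be a node of $H$. Let $W_1,W_2,W_3$ be node sets that are more than $b$ apart and at distance at least $a$ from $x$. Let $u_i\in W_i$ have distance exactly $a$ from $x$. Then there are a node $o$ and three paths $o=v_i(0),v_i(1),\dots,u_i$, each longer than $s^*$ and within distance $a+b/2$ of $x$, such that, after renumbering:*

- *a) $\mathrm{dist}(v_i(s),v_i(s'))\ge\min(K,|s-s'|)$, and $\mathrm{dist}(v_i(s),v_j(s'))\ge\min(K,\max(s,s'))$ for $i\ne j$;*
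- *b) $\mathrm{dist}(v_2(K-1),v_3(K-1))\ge K$;*
- *c) $\mathrm{dist}(v_i(s),W_j)\ge K$ whenever $i\ne j$ or $s\le s^*$.*

*Proof:* Choose $\theta\in(0,1)$ with $\theta^{2K}>1-1/K$ and $\theta^{s^*+K+1}>7/8$. Choose $m$ with $\theta^m<1/8$, and put $b=4m+2K$.

Give each node $v$ the cost $\theta^{a-\mathrm{dist}(x,v)}$. Take a tree in $H$ containing $u_1,u_2,u_3$ whose total node cost is least. It consists of three legs from a node $o$, one of which might be trivial. Comparison with three shortest paths from $x$ shows that its cost is below $3/(1-\theta)$.

*Position of the legs.* We claim that a node $v$ of leg $i$ with $\mathrm{dist}(x,v)\ge a-s^*-K$ is within $2m$ steps of $u_i$ along the leg. Otherwise, the tree contains four disjoint paths of $m$ nodes:

- the nodes following $v$ on leg $i$,
- the last nodes of leg $i$, and
- the nodes at each end of the path formed by the other two legs.

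Each of these paths has an end at distance at least $a-s^*-K-1$ from $x$. Their total cost is at least
$$\frac{4\,\theta^{s^*+K+1}(1-\theta^m)}{1-\theta}>\frac3{1-\theta},$$
a contradiction.

Hence the tree lies within distance $a+2m$ of $x$. The node $o$ cannot be within distance $2m$ of two of the $u_i$, so $\mathrm{dist}(x,o)<a-s^*-K$. This shows that the legs are longer than $s^*$, and it proves c) for $s\le s^*$.

If a node of leg $i$ is at distance less than $K$ from $W_j$, the claim places it within distance $2m$ of $W_i$. This forces $i=j$ and completes the proof of c).

*Absence of shortcuts.* Suppose that a) fails for $v_i(s)$ and $v_j(s')$ with $s\ge s'$, where $j=i$ is allowed. Their distance $c$ satisfies $1\le c<K$. Remove the $c$ nodes $v_i(s-c),\dots,v_i(s-1)$, and add the $c-1$ inner nodes of a shortest path between the two given nodes. The resulting set is connected and contains all $u_i$.

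All the nodes involved are within distance $K$ of $v_i(s)$. The added cost is therefore at most $(1-1/c)\theta^{-2K}<1$ times the removed cost, which contradicts minimality.

Finally, suppose that the three nodes $v_i(K-1)$ are pairwise within distance $K-1$. Replace the $3K-5$ tree nodes of smaller index by the at most $2K-4$ inner nodes of two shortest paths that connect the three. The added cost is at most $\frac23\theta^{-3K}<1$ times the removed cost, again a contradiction. So some pair is at distance at least $K$, and renumbering gives b). ∎
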